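\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\Af}{\mathbb A^1}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\cO}{\mathcal O}
\newcommand{\sD}{\mathsf D}
\newcommand{\sK}{\mathsf K}
\newcommand{\sR}{\mathsf R}
\newcommand{\sm}{\mathsf m}
\newcommand{\rP}{\mathrm P}
\newcommand{\irr}{\mathrm{irr}}
\newcommand{\smid}{\star_{\mathrm{mid}}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\dchi}{\,d\chi}
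\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\DR}{DR}

\begin{document}
\title{Hodge theory of the convolution with an arbitrary kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For two mixed Hodge modules on a torus of any dimension, we express the Hodge numbers of their convolution, its limiting Hodge numbers at the boundary and the Chern classes of its Hodge filtration as Euler integrals over the unitary characters. The formula for the Hodge numbers extends to irregular singularities. On each one-dimensional group we obtain all the Hodge data of the middle convolution of two pure Hodge modules.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
The middle convolution of Katz \cite{Katz96} with a Kummer local system transforms a variation of polarized complex Hodge structure on a punctured line into another one. Dettweiler and Sabbah \cite[Th.~3.1.2]{DS} determined its effect on the Hodge numbers, on the Hodge numbers of the primitive vanishing cycles, and on the degrees of the Hodge bundles. They assume that the monodromy at infinity is scalar and matches the Kummer character. Martin removed this assumption \cite{Martin1} and treated the multiplicative convolution with a hypergeometric kernel of rank one \cite{Martin2}. Dettweiler and Reiter \cite{DR} allowed any irreducible non-constant kernel on the additive group. They announced a multiplicative counterpart, which to our knowledge has not appeared. All these results concern one variable and regular singularities.

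In this article both factors are arbitrary, and we work on a torus $T$ of any dimension~$n$. To a complex $M$ of mixed Hodge modules we attach a step function $\wh M$ on the compact torus $\wh T$ of unitary characters of $\pi_1(T)$. Its value at a character is the Hodge polynomial, in a variable $u$, of the twisted cohomology of $M$. Convolution becomes a product. The main point is that Hodge data can be recovered from $\wh M$, with the Euler characteristic in the role of the Haar measure. For instance, the generating polynomial $h$ of the Hodge numbers at a general point satisfies
\[
h(M\star_*N)=\frac1{(u-1)^n}\int_{\wh T}\wh M\,\wh N\dchi,
\]
in analogy with Fourier inversion on $(\mathbb F_q^\times)^n$. Integrals over strips give the limiting Hodge numbers at the boundary of $T$. Integrals over polytopes give the Chern classes of the Hodge filtration of the $\mathcal D$-module, which replace the degrees (Theorem~\ref{th:torus}). The formula for $h$ extends to semi-abelian varieties and to irregular singularities (Corollary~\ref{cor:semiab} and Theorem~\ref{th:irr}).

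For non-resonant factors this convolution is the middle one. In general one has to keep track of weights. On each of the groups $\Ga$, $\Gm$ and the elliptic curves, we obtain in this way all the Hodge data of a middle convolution, Jordan blocks included, with no condition on the local monodromies (Theorem~\ref{th:one}). The additive case recovers the theorem of \cite{DS} and is a compact form of results of \cite{Martin1,DR}. We also treat the middle convolution, resonant or not, of a module in several variables with any kernel in one variable (Theorem~\ref{th:several}). For $n\geq2$ we do not compute the vanishing cycles inside $T$, nor the resonant middle convolution of two factors which both involve several variables.

We borrow several ideas. The functor of \S\ref{subsec:deligne} is due to Deligne, and Katz reads Jordan blocks from its weights over finite fields \cite[Chap.~16 and Appendix]{Katz12}. Multiplicative convolution of mixed Hodge modules is also used in \cite{Markarian}. The polyhedral behaviour of twisted Hodge numbers appears in \cite{Budur}. The relation between toric $K$-theory and constructible functions is due to Morelli \cite{Morelli} (see also \cite{FLTZ}), and Hodge--Chern classes twisted by polytopes are studied in \cite{MS}. Our proof of the Thom--Sebastiani formula is a numerical form of the blowing-up argument of Deligne and M.~Saito \cite{SaitoTS}, in the spirit of \cite{DL}.

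\section{Topological preliminaries}

\subsection{Euler integrals}
Polytopes are compact, convex and non-empty. A function on $\RR^n$ with values in an abelian group is \emph{constructible} if, on each polytope, it is a finite combination of indicator functions of polytopes. The Euler integral $\int\cdot\dchi$ is the additive functional which gives mass $1$ to every polytope \cite{Viro}. An open $k$-cell has mass $(-1)^k$, and Fubini's theorem holds. Integration over $\RR^n/\ZZ^n$ amounts to integration over $[0,1)^n$.

Let $P\subset\RR^n$ be a polytope, let $\rho=(\rho_i)_{i\in I}$ be a finite family of linear forms, and set $m_i=\min_P\rho_i$. Let $\theta$ be a function on $\RR^I$ which is constant on the products of the intervals $(c,c']$ cut out by some closed discrete subset of $\RR$. For $J\subset I$ and $b\geq m$, set
\[
\Delta_J(b)=\sum_{J'\subset J}(-1)^{\#(J\setminus J')}\,\theta(b_{J'},m_{I\setminus J'}).
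\]

\begin{lemma}\label{lem:polytope}
Assume that, whenever $\Delta_J\not\equiv0$, the forms $\rho_j$ $(j\in J)$ reach their minima on $P$ at a common point. Then $\int_P\theta(\rho(a))\dchi(a)=\theta(m)$.
\end{lemma}

\begin{proof}
We have $\theta(b)=\theta(m)+\sum_{J\neq\emptyset}\Delta_J(b)$. The function $\Delta_J$ depends only on $b_J$, and it vanishes if $b_j=m_j$ for some $j\in J$. On a bounded set it is thus a combination of indicator functions of sets $\{b_j>c_j\ \forall j\in J\}$ with $c_j\geq m_j$. If $\Delta_J\not\equiv0$, each set $P\cap\{\rho_j\leq c_j\ \forall j\in J'\}$, $J'\subset J$, contains the common minimum point, so it has mass~$1$. Hence $P\cap\{\rho_j>c_j\ \forall j\in J\}$ has mass $\sum_{J'\subset J}(-1)^{\#J'}=0$.
\end{proof}

\subsection{A review of convolutions}
Let $G$ be a connected commutative algebraic group over $\CC$ with law $\sm$, and let $S$ be a variety of parameters (a point, unless it is mentioned). For constructible complexes $M$ on $G\times S$ and $N$ on $G$, set
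\[
M\star_!N=\sm_!(M\boxtimes N),\qquad M\star_*N=\sm_*(M\boxtimes N).
\]
All functors are derived. When both complexes are perverse, $M\smid N$ denotes the image of the first one in the second one. A rank-one local system $L$ on $G$ satisfies $\sm^*L\simeq L\boxtimes L$, so twisting both factors by $L$ twists their convolution by $L$.

Let $T=\Gm^n$. For $a\in\RR^n$, let $L_a$ be the unitary local system defined by the connection $d+\sum a_k\,dx_k/x_k$. It depends only on the class of $a$ in $\wh T=\RR^n/\ZZ^n$. A pair $(M,N)$ on $T$ is \emph{non-resonant} if $M\star_!N\to M\star_*N$ is an isomorphism. If moreover $M$ and $N$ are perverse, Artin's vanishing theorem gives $M\star_*N=M\smid N$. Non-resonance can always be achieved by twisting $M$ by some $L_a$: integrate one variable at a time, and choose $a_1,a_2,\dots$ successively so that the nearby cycles at $0$ and $\infty$ have no unipotent part.

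Assume now that $\dim G=1$, and let $\overline G$ be the smooth completion of $G$. A complex on $G\times S$ is \emph{negligible} if its cohomology sheaves are locally constant on each $G\times\{s\}$. Its perverse cohomology sheaves are then negligible. The simple negligible perverse sheaves are of the form $L[1]\boxtimes M'$, with $L$ of rank one.

\begin{lemma}[{cf.\ \cite[\S2.6]{Katz96}}]\label{lem:middle}
The cone of $M\star_!N\to M\star_*N$ is negligible. If $M$ and $N$ are semi-simple perverse sheaves without negligible summand, then both convolutions are perverse, and $M\smid N$ has no non-zero negligible subobject.
\end{lemma}

\begin{proof}
Write $G$ additively, and let $j:G\times G\times S\to\overline G\times G\times S$ be the inclusion. The cone is the sum, over $x\in\overline G\setminus G$, of the restrictions of $j_*(N(x)\otimes M(t-x))$. The group $G$ acts by simultaneous translation of $x$ and $t$. Near the boundary $N$ is smooth, so this complex is locally constant along the orbits. This gives the first assertion.

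For a smooth map $q$ with connected one-dimensional fibres and a perverse sheaf $F$, we have ${}^p\!H^{-1}q_*F\neq0$ if and only if $F$ has a non-zero subobject of the form $q^*F'[1]$ \cite[4.2.6]{BBD}. No simple summand of $M\boxtimes N$ is a pull-back by $\sm$, since no simple summand of $N$ is invariant by all translations. Hence ${}^p\!H^{-1}(M\star_*N)=0$. Perversity follows by duality, together with Artin's theorem if $G$ is affine. Lastly, let $q:G\times S\to S$ be the projection and let $L$ have rank one. The complex
\[
q_*((M\star_*N)\otimes L)=q_*(M\otimes L)\otimes R\Gamma(G,N\otimes L)
\]
lies in perverse degrees $\geq0$. So $M\star_*N$ has no non-zero negligible subobject.
\end{proof}

\subsection{Deligne's fibre functor}\label{subsec:deligne}
Let $j:\Gm\times S\to\Af\times S$ be the inclusion and $q:\Af\times S\to S$ the projection. For $a\in\RR/\ZZ$, set
\[
\omega_a(M)=q_*j_!(M\otimes L_{-a}).
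\]
Extend $\sm$ to $\Af\times\Af$. Then $j_!(M\star_!N)=\sm_!(j_!M\boxtimes j_!N)$, so $\sm_!\to\sm_*$ and the K\"unneth formula give a morphism $\omega_a(M\star_!N)\to\omega_a(M)\otimes\omega_a(N)$.

\begin{lemma}\label{lem:deligne}
This morphism is an isomorphism, and $\omega_a$ vanishes on negligible complexes.
\end{lemma}

\begin{proof}
We can assume $a=0$. We push everything forward by the absolute value $\CC\to[0,\infty)$, which is proper and multiplicative. For $r\geq0$, let $\CC_{(r,\infty)}$ be the constant sheaf extended by zero to $[0,\infty)$. By homotopy invariance, an external product with $\CC_{(r,\infty)}$ has zero direct image along this factor. For $M$ negligible, the image of $j_!M$ is such a product with $r=0$, so $\omega_0(M)=0$.

In general, let $A$ and $B$ be the images of $j_!M$ and $j_!N$, with variables $x,y\geq0$, and set $t=xy$. We must show that $q_*\sm_!(A\boxtimes B)\to q_*\sm_*(A\boxtimes B)$ is an isomorphism. The complex $B$ has zero stalk at $0$ and is locally constant off a finite set. By d\'evissage we can assume that $B=\CC_{\{r\}}$ with $r>0$, or that $B=\CC_{(r,\infty)}$ with $r\geq0$. In the first case $\sm$ is proper on the support.

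In the second case the target vanishes. If $r=0$, then $\sm_!(A\boxtimes B)=\CC_{(0,\infty)}\boxtimes q_!A$, so the source vanishes. If $r>0$, recall that $A$ is zero on $x=0$. We can thus compute $\sm_!$ on the set $\{(x,t)\mid x\geq0,\ t\geq rx\}$, on which $t$ is proper. In the coordinates $(x,t-rx)$ our complex is $A\boxtimes\CC_{(0,\infty)}$, so the source vanishes again.
\end{proof}

\section{Hodge modules and their numerical data}

\subsection{Complex mixed Hodge modules}\label{subsec:mhm}
As in \cite[\S3.2]{DS}, we use the theory of M.~Saito \cite{Saito88,Saito90} with complex coefficients and real exponents (see also \cite{SS,DV}). We denote by $\sD(Z)$ the bounded derived category of algebraic mixed Hodge modules on~$Z$, and by $\sK(Z)$ its Grothendieck group, which is graded by the weight. The six operations and the nearby cycles lift those of constructible complexes, and isomorphisms can be detected on the latter. Pure Hodge modules have semi-simple perverse sheaves.

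A \emph{variation} is a variation of polarizable complex Hodge structure, placed in degree $0$. We give $L_a$ the type $(0,0)$. By induction on the support, $\sK(Z)$ is generated by the classes of the $f_*V$, and also by those of the $f_!V$, where $V$ is a variation on a smooth affine subvariety $f:U\hookrightarrow Z$.

We have $\sK(\mathrm{pt})=\sR:=\ZZ[u^{\pm1},v^{\pm1}]$, where $u^pv^q$ is the class of a line of type $(p,q)$. We set $\LL=uv$. The class of $H\in\sD(\mathrm{pt})$ is denoted by $E(H)$, and its value at $v=1$ by $e(H)$. We write $E(Z,K)$ for $E(R\Gamma(Z,K))$, and similarly $e(Z,K)$ and $E_c(Z,K)$. If $Z$ is irreducible, we set
\[
h(K)=(-1)^{\dim Z}e(K_z)\qquad(z\text{ general}).
\]
For a Hodge module this is $\sum_ph^pu^p$, where the $h^p$ are the generic Hodge numbers.

\subsubsection*{Nearby cycles}
Let $t$ be a function, and let $i$ and $j$ be the inclusions of $t=0$ and of its complement. For $\alpha\in\RR/\ZZ$, we denote by $\psi_{t,\alpha}$ the unshifted nearby cycles for the eigenvalue $\exp(-2\pi i\alpha)$. They commute with proper direct images. The triangle $i^*j_*K\to\psi_{t,0}K\to\psi_{t,0}K(-1)$ gives
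\begin{equation}\label{eq:link}
[i^*j_*K]=(1-\LL)[\psi_{t,0}K].
\end{equation}
If $M$ is pure of weight $w$, the weight filtration of $\psi_{t,\alpha}M[-1]$ is the monodromy filtration centred at $w-1$. Its primitive parts $\rP_\ell\psi_{t,\alpha}M$ have weight $w-1+\ell$, and
\begin{equation}\label{eq:extensions}
[j_!M]=[j_{!*}M]+\sum_\ell\LL^{-\ell}[\rP_\ell\psi_{t,0}M],\quad
[j_*M]=[j_{!*}M]+\LL\sum_\ell[\rP_\ell\psi_{t,0}M].
\end{equation}
For a variation $V$ and a smooth divisor $t=0$, $\psi_{t,\alpha}V$ is Schmid's limit. It is compatible with tensor products and transversal pull-backs. Replacing $t$ with $t/\zeta$, for a unit $\zeta$, multiplies its class by that of $L_\alpha(\zeta):=\zeta^*L_\alpha$. On a curve, we index nearby cycles by the point rather than by a local coordinate.

\subsubsection*{Hodge--Chern classes}
For $X$ smooth and $K\in\sD(X)$, set
\[
c(K)=\sum_p[\gr^p_F\DR K]\,u^p\in K_0(X)[u^{\pm1}].
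\]
This class commutes with proper direct images and with external products, and its rank is $(u-1)^{\dim X}h(K)$ (see \cite{Schuermann}).

Let $D=\bigcup_{i\in I}D_i$ be a divisor with simple normal crossings, and let $V$ be a variation on $j:X\setminus D\hookrightarrow X$. For $b\in\RR^I$, let $V^b$ be the Deligne extension whose residue along $D_i$ has eigenvalues in $[b_i,b_i+1)$. It is filtered by the sub-bundles $F^pV^b=V^b\cap j_*F^pV$ (see \cite{Deng} for real exponents). The logarithmic comparison theorem \cite[3.11]{Saito90} gives
\begin{equation}\label{eq:log}
c(j_*V)=\sum_p[\gr^p_FV^0]\,u^p\cdot\sum_k[\Omega^k_X(\log D)]\,(-u)^k.
\end{equation}

\subsection{Hodge data on a torus}
\begin{definition}
The \emph{Hodge--Mellin transform} of $K\in\sD(T)$ is the function
\[
\wh K:\wh T\to\ZZ[u^{\pm1}],\qquad\wh K(a)=e(T,K\otimes L_{-a}).
\]
We also regard it as a periodic function on $\RR^n$.
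\end{definition}

Besides $h(K)$, we consider the following data. For a primitive cocharacter $\rho\in\ZZ^n$ and a general $z\in T$, let $K_{z,\rho}$ be the pull-back of $K$ by $t\mapsto z\rho(t)$. The \emph{limiting Hodge numbers} along the boundary divisor defined by $\rho$ are the coefficients of
\[
\nu_{\rho,\alpha}(K)=(-1)^ne(\psi_{0,\alpha}K_{z,\rho}).
\]

The \emph{global data} are the classes $c(j_*K)$, for the smooth projective toric compactifications $j:T\hookrightarrow Y$. A lattice polytope $P\subset\RR^n$ is \emph{adapted} to $Y$ if the fan of $Y$ refines its normal fan. The monomials $x^m$, $m\in P\cap\ZZ^n$, then generate a line bundle $\cO_Y(P)$.

\begin{remark}\label{rem:chern}
The bundles $\cO_Y(P)$ include the ample line bundles, so they generate $K_0(Y)$. The Euler pairing on $K_0(Y)$ is non-degenerate. Hence the polynomials $\chi(Y,c(j_*K)\otimes\cO_Y(P))$ determine $c(j_*K)$. If $K$ is a mixed Hodge module and $(\mathcal M,F)$ is the filtered $\mathcal D_Y$-module of $j_*K$, then
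\[
c(j_*K)=(-1)^n\sum_p[\gr_F^p\mathcal M]u^p\cdot\sum_k[\Omega_Y^k](-u)^k.
\]
The last factor is invertible in $K_0(Y)(\!(u^{-1})\!)$. So these polynomials also determine the Chern classes of every $\gr^p_F\mathcal M$.
\end{remark}

\subsection{Hodge data on a one-dimensional group}
Let $\dim G=1$, and let $M$ be a pure Hodge module of weight $w$ on $G$ without negligible summand. It is the sum of a punctual module and of the minimal extension of a variation $V$ of weight $w-1$ on some open set $U$. Following \cite{DS}, we set, for $x\in\overline G$,
\[
\nu^p_{x,\alpha,\ell}=\dim\gr^p_F\rP_\ell\psi_{x,\alpha}M,\qquad
\mu^p_{x,\alpha,\ell}=\begin{cases}\nu^p_{x,\alpha,\ell}&\text{if }\alpha\neq0,\\
\nu^p_{x,0,\ell+1}&\text{if }\alpha=0,\end{cases}
\]
except that the Hodge numbers of the punctual summand at $x$ are added to $\mu^p_{x,0,0}$. We also set
\[
\delta=\sum_p\deg(\gr^p_FV^0)\,u^p,\qquad
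\mu_{x,\alpha}=\sum_{p,\ell}\mu^p_{x,\alpha,\ell}\,(u^p+\dots+u^{p-\ell}),
\]
and we define $\nu_{x,\alpha}$ similarly. The \emph{Hodge data} of $M$ are $h$, $\delta$, the $\mu^p_{x,\alpha,\ell}$ for $x\in G$, and the $\nu^p_{x,\alpha,\ell}$ for $x\in\overline G\setminus G$.

The minimal extension of $M$ to $\overline G$ has cohomology in degree $0$ only. Let $\eta=\sum\eta^pu^p$ be its Hodge polynomial. If $\overline G$ has genus $\mathsf g$, Formula \eqref{eq:log} and the Riemann--Roch theorem give
$e(U,V)=(1-u)\delta+(1-\mathsf g)(1+u)h-\#(\overline G\setminus U)\,uh$.
With \eqref{eq:extensions} we obtain, as in \cite[Prop.~2.3.3]{DS},
\begin{equation}\label{eq:degree}
\eta=(u-1)\delta+(\mathsf g-1)(1+u)h+\sum_{x\in\overline G}\Bigl(\mu_{x,0}+u\sum_{\alpha\neq0}\mu_{x,\alpha}\Bigr).
\end{equation}

We now encode these data in polynomials with real exponents. Let $\{\alpha\}\in[0,1)$ be the fractional part, and set $g(\alpha)=u^{\{-\alpha\}}v^{\{\alpha\}}$. For any $K\in\sD(G)$, set $\Psi_{x,\alpha}(K)=E(\psi_{x,\alpha}K)$ and
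\begin{align*}
\Phi_x(K)&=E(K_x)-\sum_\alpha g(\alpha)\Psi_{x,\alpha}(K)&&(x\in G),\\
\Phi_\infty(K)&=E(\Af,K)-\sum_\alpha g(-\alpha)\Psi_{\infty,\alpha}(K)&&(G=\Ga),\\
\Omega_a(K)&=E(\omega_a(K))&&(G=\Gm,\ a\in\RR/\ZZ).
\end{align*}
These invariants are $\sR$-linear and vanish on negligible complexes. For $p\in\RR$ and $\ell\geq0$, set $B(p,\ell)=u^pv^{w+\ell-p}(1+\LL^{-1}+\dots+\LL^{-\ell})$.

\begin{proposition}\label{prop:dictionary}
For $M$ as above, we have
\begin{align*}
\Phi_x(M)&=\sum\mu^p_{x,\alpha,\ell}\,B(p+\{-\alpha\},\ell),\\
\Phi_\infty(M)&=\sum\eta^pB(p,0)+\sum\nu^p_{\infty,0,\ell}\,B(p+1,\ell+1)+\sum_{\alpha\neq0}\nu^p_{\infty,\alpha,\ell}\,B(p+\{\alpha\},\ell),\\
\Omega_a(M)&=\sum\nu^p_{0,a,\ell}\,u^{p-\ell}v^{w-1-p}+\sum\eta^p(M\otimes L_{-a})\,u^pv^{w-p}\\
&\qquad+\sum\nu^p_{\infty,-a,\ell}\,u^{p+1}v^{w+\ell-p}.
\end{align*}
Giving the Hodge data of $M$ is equivalent to giving the $\Phi_x(M)$, $x\in G$, together with $\Phi_\infty(M)$ if $G=\Ga$, with the $\Omega_a(M)$ if $G=\Gm$, and with $h$ and $\eta$ if $G$ is an elliptic curve.
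\end{proposition}

\begin{proof}
By the Lefschetz decomposition, $-\Psi_{x,\alpha}(M)=v^{-1}\sum\nu^p_{x,\alpha,\ell}B(p,\ell)$. For $\alpha\neq0$, multiplying by $g(\pm\alpha)$ gives the stated terms. For $\alpha=0$ we use \eqref{eq:extensions}. Adding $E(M_x)$ removes the monomial of lowest weight from each block and adds the punctual summand. Adding $E(\Af,M)$ extends each block by a monomial of higher weight and adds $\sum\eta^pB(p,0)$.

We prove the third formula with parameters. Let $M$ be pure of weight $w$ on $\Gm\times S$, without negligible summand. Let $H_a$ be the direct image to $S$ of the minimal extension of $M\otimes L_{-a}$ to $\PP^1\times S$. By \cite[4.2.6]{BBD} and duality it is perverse, hence a pure Hodge module of weight $w$. By \eqref{eq:extensions},
\begin{equation}\label{eq:omega}
[\omega_a(M)]=\sum_\ell\LL^{-\ell}[\rP_\ell\psi_{0,a}M]+[H_a]+\LL\sum_\ell[\rP_\ell\psi_{\infty,-a}M].
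\end{equation}
The terms have the pairwise distinct weights $w-1-\ell$, $w$ and $w+1+\ell$.

The $B(p,\ell)$ are linearly independent, so all the coefficients in the three formulas can be read from the left-hand sides. If $G$ is affine, $h=\sum_\alpha\nu_{\infty,\alpha}$. Then $\delta$ is given by \eqref{eq:degree}. Conversely, \eqref{eq:degree} gives $\eta$ from the Hodge data. On $\Gm$ it also gives $\eta(M\otimes L_{-a})$, because for $0\leq a<1$,
\[
\delta(M\otimes L_{-a})=\delta-\sum_{0\leq\alpha<a}\nu_{0,\alpha}+\sum_{-a\leq\alpha<0}\nu_{\infty,\alpha}.\qedhere
\]
\end{proof}

\subsection{Irregular Hodge numbers}
For $Q\in\sD(\Af_t)$, set
\[
e^\irr(Q)=\Phi_\infty(Q)|_{v=1}=e(\Af,Q)-\sum_{0\leq\alpha<1}u^\alpha e(\psi_{\infty,\alpha}Q).
\]
By \cite[\S5]{SY} and \cite[\S3]{QZ}, this is the generating polynomial of the irregular Hodge numbers of the de~Rham cohomology of $Q\otimes\exp(t)$. We only use the displayed definition.

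An object $K\in\sD(T\times\Af_t)$ defines a holonomic complex on $T$, in general irregular, namely the direct image of $K\otimes\exp(t)$. These are the exponential Hodge modules of \cite{KS,Mochizuki}. Convolution on $T\times\Ga$ induces the convolution of the associated complexes on $T$. We set
\[
h^\irr(K)=(-1)^ne^\irr(K|_{\{z\}\times\Af})\quad(z\text{ general}),\qquad
\wh K^\irr(a)=e^\irr\bigl(t_*(K\otimes L_{-a})\bigr).
\]
For $r\in\RR$, we write $[\sum c_pu^p]_{\geq r}=\sum_{p\geq r}c_p$. These numbers determine the polynomial.

\section{Hodge properties of the convolution}

\subsection{Behaviour of the Hodge data}
\begin{theorem}\label{th:torus}
Let $T$ be a torus of dimension $n$, and let $M,N\in\sD(T)$. The functions $\wh M$ and $\wh N$ are constructible, $\wh{M\star_*N}=\wh M\wh N$, and the following formulas hold.
\begin{enumerate}
\item The generic Hodge numbers are given by
\[
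(u-1)^n\,h(M\star_*N)=\int_{\wh T}\wh M\wh N\dchi.
\]
\item For a primitive cocharacter $\rho$ and $0\leq\alpha_1<\alpha_2\leq1$,
\[
(u-1)^n\sum_{\alpha_1\leq\alpha<\alpha_2}\nu_{\rho,\alpha}(M\star_*N)=\int_{\{a\in\wh T\,\mid\,\alpha_1\leq\{\langle a,\rho\rangle\}<\alpha_2\}}\wh M\wh N\dchi.
\]
\item For a smooth projective toric compactification $j:T\hookrightarrow Y$ and a lattice polytope $P$ adapted to $Y$,
\[
\chi\bigl(Y,c(j_*(M\star_*N))\otimes\cO_Y(P)\bigr)=\int_P\wh M\wh N\dchi.
\]
\end{enumerate}
\end{theorem}

The input $\wh M$ is itself obtained from Chern classes of Hodge bundles by the Riemann--Roch theorem (see \eqref{eq:theta} below).

\begin{corollary}\label{cor:semiab}
Let $\pi:G\to A$ be an extension of an abelian variety by $T$. Extend each $L_a$ to a unitary rank-one local system on $G$, and set $c_a(M)=c(\pi_*(M\otimes L_{-a}))$. Then, for $M,N\in\sD(G)$,
\[
(u-1)^{\dim G}\,h(M\star_*N)=\int_{\wh T}\rk\sm_*\bigl(c_a(M)\boxtimes c_a(N)\bigr)\dchi(a).
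\]
\end{corollary}

Together with Proposition~\ref{prop:dictionary}, the next theorem computes the Hodge data of a middle convolution from those of its factors.

\begin{theorem}\label{th:one}
Let $\dim G=1$, and let $M,N$ be pure Hodge modules on $G$ of weights $w,w'$, without negligible summand. Then $M\smid N$ is pure of weight $w+w'$, without negligible summand, and
\[
\Phi_z(M\smid N)=\sum_{\sm(x,x')=z}\Phi_x(M)\,\Phi_{x'}(N)\qquad(z\in G).
\]
Moreover:
\begin{enumerate}
\item if $G=\Ga$, then $\Phi_\infty(M\smid N)=\Phi_\infty(M)\,\Phi_\infty(N)$;
\item if $G=\Gm$, then $\Omega_a(M\smid N)=\Omega_a(M)\,\Omega_a(N)$ for all $a\in\RR/\ZZ$;
\item if $G$ is an elliptic curve, then $\eta(M\smid N)=\eta(M)\eta(N)$ and
\[
h(M\smid N)=h(M)\eta(N)+\eta(M)h(N).
\]
\end{enumerate}
\end{theorem}

Let now $T=\Gm\times T'$, and let $M$ be pure of weight $w$ on $T$, without summand which is negligible along $\Gm$. Denote by $\omega_a(M)_k$ the part of weight $w+k$ of $[\omega_a(M)]\in\sK(T')$, and set
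\[
\wt M(a,a')=\sum_k\wh{\omega_a(M)_k}(a')\,y^k.
\]
By \eqref{eq:omega}, the coefficients of $y^{-1-\ell}$ and $y^{1+\ell}$ are the Hodge--Mellin transforms of $\rP_\ell\psi_{0,a}M$ and $\rP_\ell\psi_{\infty,-a}M$, multiplied by $u^{-\ell}$ and by $u$ respectively.

\begin{theorem}\label{th:several}
The function $\wh M$ is obtained from $\wt M$ by replacing each $y^k$ with $u^{\max(-k,0)}$. If $N$ is pure on $\Gm$ without negligible summand, then $M\smid N$ is pure without negligible summand, and
\[
\wt{M\smid N}(a,a')=\wt M(a,a')\,\wt N(a).
\]
The three formulas of Theorem~\ref{th:torus} hold for $M\smid N$, with the resulting function $\wh{M\smid N}$ as integrand.
\end{theorem}

Since $(t-x)^\alpha=x^\alpha(t/x-1)^\alpha$, the middle convolution in several variables of Haraoka \cite{Haraoka} corresponds, on a dense open set and after a twist, to the kernel $(x-1)^\alpha$.

\begin{theorem}\label{th:irr}
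For $M,N\in\sD(T\times\Af)$ and every $r\in\RR$,
\[
\bigl[(u-1)^n\,h^\irr(M\star_*N)\bigr]_{\geq r}=\int_{\wh T}\bigl[\wh M^\irr\,\wh N^\irr\bigr]_{\geq r}\dchi.
\]
\end{theorem}

\subsection{Mellin inversion}
\begin{proposition}\label{prop:inversion}
For $K\in\sD(T)$, the function $\wh K$ is constructible, and the three formulas of Theorem~\ref{th:torus} hold with $K$ and $\wh K$ in place of $M\star_*N$ and $\wh M\wh N$.
\end{proposition}

\begin{proof}
\emph{Constructibility and the third formula.} By additivity we can assume that $K=f_*V$, with $V$ a variation on $f:U\hookrightarrow T$. Choose a smooth projective compactification $X$ of $U$ such that $D=X\setminus U$ has simple normal crossings and $f$ extends to $\bar f:X\to Y$. For $b\in\RR^I$, set
\[
\theta(b)=\sum_{p,k}(-1)^k\chi\bigl(X,\Omega_X^k(\log D)\otimes\gr_F^pV^b\bigr)\,u^{p+k}.
\]
It is constant on the products of the intervals $(c,c']$ cut out by the exponents of $V$. Let $\rho_i(a)=\sum_ka_k\operatorname{ord}_{D_i}(f^*x_k)$. The connection $f^*L_{-a}$ on the trivial bundle has residue $-\rho_i(a)$ along $D_i$. So $(V\otimes f^*L_{-a})^0=V^{\rho(a)}$ as filtered bundles, and \eqref{eq:log} gives
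\begin{equation}\label{eq:theta}
\wh K(a)=\theta(\rho(a)).
\end{equation}
In particular $\wh K$ is constructible.

Let us check the assumption of Lemma~\ref{lem:polytope}. For $b\geq m$, the inclusions of lattices make the sheaves $\gr_F^pV^{(b_{J'},m_{I\setminus J'})}$, $J'\subset J$, into a commutative cube. Its arrows in the direction $j\in J$ are isomorphisms away from $D_j$. The associated simple complex is thus acyclic away from $D_J=\bigcap_{j\in J}D_j$. Hence $\Delta_J\equiv0$ if $D_J$ is empty.

If $D_J$ contains a point $x_o$, choose a vertex $a_o$ of $P$ such that $x^{a_o}$ generates $\cO_Y(P)$ at $\bar f(x_o)$. For every vertex $a$, the function $f^*x^{a-a_o}$ is regular at $x_o$. Thus all the $\rho_j$, $j\in J$, are minimal at $a_o$. This also shows that $\bar f^*\cO_Y(P)=\cO_X(-\sum m_iD_i)$.

The lemma now gives $\int_P\wh K\dchi=\theta(m)$. On the other hand, $V^m=V^0\otimes\bar f^*\cO_Y(P)$ as filtered bundles. By \eqref{eq:log} and the projection formula, $\theta(m)=\chi(Y,c(j_*K)\otimes\cO_Y(P))$.

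\emph{The first formula.} Take $Y=(\PP^1)^n$, and write $\mathbf 1_{[0,1)}=\mathbf 1_{[0,1]}-\mathbf 1_{\{1\}}$ in each variable. By the third formula, $\int_{\wh T}\wh K\dchi$ is the Euler characteristic of the product of $c(j_*K)$ with $([\cO(1)]-[\cO])^{\boxtimes n}$. The latter is the class of a point, so we get $\rk c(j_*K)=(u-1)^nh(K)$.

We record a relative form. Let $T'$ be another torus and let $K\in\sD(T\times T')$. Then, for $z\in T$ general and all $b\in\wh{T'}$,
\begin{equation}\label{eq:slice}
\int_{\wh T}\wh K(a,b)\dchi(a)=(1-u)^{\dim T}\,\wh{K|_{\{z\}\times T'}}(b).
\end{equation}
Indeed, compactify $T'$ and fix a Whitney stratification adapted to $K$ and to the boundary. It is adapted to every $K\otimes L_{-b}$. By Thom's isotopy lemma, over a dense open subset of $T$ independent of $b$, the direct image of $K\otimes L_{-b}$ is smooth and commutes with restriction to points. We apply the first formula to this direct image.

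\emph{The second formula.} Assume first that $n=1$. We claim that, for real $\alpha_1\leq\alpha_2$,
\begin{equation}\label{eq:interval}
\begin{aligned}
\int_{[\alpha_1,\alpha_2]}\wh K\dchi
&=\wh K(\alpha_2)+(1-u)\sum_{\alpha_1\leq\alpha<\alpha_2}e(\psi_{0,\alpha}K)\\
&=\wh K(\alpha_1)+(1-u)\sum_{-\alpha_2\leq\alpha<-\alpha_1}e(\psi_{\infty,\alpha}K),
\end{aligned}
\end{equation}
where $\alpha$ runs over real numbers. This is clear for $K$ punctual. For $K=f_*V$ with $X=\PP^1$, the $D_i$ are disjoint, so Lemma~\ref{lem:polytope} applies to any interval. Displaying only the indices at $0$ and $\infty$, the integral is $\theta(\alpha_1,-\alpha_2)$. Comparing it with $\theta(\alpha_2,-\alpha_2)$ and with $\theta(\alpha_1,-\alpha_1)$ gives \eqref{eq:interval}, since the graded pieces of the filtration $V^\bullet$ are the nearby cycles.

In general, choose coordinates in which $\rho=(1,0,\dots,0)$. Integrate over $a_2,\dots,a_n$ by means of \eqref{eq:slice}, and then use the first line of \eqref{eq:interval}.
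\end{proof}

\subsection{Thom--Sebastiani at finite distance and at infinity}
Let $\pi:X\to C$ be a projective morphism from a smooth surface to a smooth curve, and let $\tau$ be a local coordinate at $o\in C$. Assume that the fibre $X_o$ is reduced and is contained in a divisor $D$ with simple normal crossings. Let $V$ be a variation on $j:X\setminus D\hookrightarrow X$.

Attach each node of $X_o$ to one of the two components through it. For a component $Z$ of $X_o$, let $Z^\circ$ be the set of points of $Z$ at which $D$ is smooth. For $F\in\sD(Z^\circ)$, let $E_Z(F)$ be the class of the cohomology on $Z$ of the extension of $F$ which is of type $*$ at the nodes attached to $Z$ and of type $!$ elsewhere.

\begin{lemma}\label{lem:semistable}
We have $\Psi_{o,\gamma}(\pi_*j_!V)=\sum_ZE_Z(\psi_{\tau,\gamma}V|_{Z^\circ})$.
\end{lemma}

\begin{proof}
After twisting by $L_{-\gamma}(\tau)$, we can assume that $\gamma=0$. The left-hand side is $E_c(X_o,\psi_{\tau,0}j_!V)$, which is additive over a stratification. Where a horizontal component of $D$ meets $X_o$, the Milnor fibre is a disc on which $j_!V$ is a local system extended by zero at the centre. So the stalk vanishes there.

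Let $x\in Z$ be a node, and let $k:Z^\circ\hookrightarrow Z$. The morphism $(j_*V)_x\to(k_*(j_*V)|_{Z^\circ})_x$ is an isomorphism, as both sides are the cohomology of $V$ on a small real $2$-torus. Apply \eqref{eq:link} to both sides and divide by $1-\LL$ in the integral domain $\sR$. We find that the stalks at $x$ of $\psi_{\tau,0}j_!V$ and of $k_*(\psi_{\tau,0}V|_{Z^\circ})$ have the same class. This proves the lemma.
\end{proof}

\begin{proposition}\label{prop:TS}
Let $\dim G=1$ and $K,K'\in\sD(G)$, and let $\star$ be $\star_!$ or $\star_*$. Then $\Phi_z(K\star K')=\sum_{\sm(x,x')=z}\Phi_x(K)\Phi_{x'}(K')$ for $z\in G$. If $G=\Ga$, then $\Phi_\infty(K\star K')=\Phi_\infty(K)\Phi_\infty(K')$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:middle} it is enough to treat $\star_!$. We write $G$ additively. Convolution with a punctual object is a translation, up to a constant factor. So we first take for $K$ and $K'$ the extensions by zero of variations $V$ and $V'$ on open sets $U$ and $U'$.

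Let $J(\alpha,\beta)$ be the class of the cohomology of $L_\alpha(\zeta)\otimes L_\beta(1-\zeta)$, extended with type $!$ at $0,1$ and with type $*$ at $\infty$. We claim that
\begin{equation}\label{eq:jacobi}
J(\alpha,\beta)=-g(\alpha)g(\beta)/g(\alpha+\beta).
\end{equation}
Take $\alpha,\beta\in[0,1)$. The extension by zero of $L_\beta(1-\zeta)$ has no cohomology on $\Af$, so $J(0,\beta)=-1$, and likewise $J(\alpha,0)=-1$. If $\alpha+\beta=1$, the local system extends across $\infty$ and has no cohomology on $\PP^1\setminus\{0,1\}$, so $J=-\LL$. In the remaining cases, the cohomology is a line of weight one in degree one. If $\alpha+\beta<1$, then $\delta=-1$, and \eqref{eq:degree} gives $J=-u$. If $\alpha+\beta>1$, then $\delta=-2$ and $J=-v$. This proves \eqref{eq:jacobi}.

\emph{At a point $z\in G$.} Consider $V(x)\otimes V'(t-x)$ on $\overline G\times G$ near $t=z$. Blow up the points $(x_o,z)$ such that $x_o\in G\setminus U$ and $x'_o:=z-x_o\in G\setminus U'$, and attach the nodes to the exceptional curves. In Lemma~\ref{lem:semistable}, the main component contributes $E((K\star_!K')_z)$ if $\gamma=0$, and nothing otherwise.

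Choose local coordinates $\xi,\xi',\tau$ at $x_o,x'_o,z$ such that $\tau=\xi+\xi'$ to first order. On the exceptional curve, $\zeta=\xi/\tau$ is a coordinate, $\xi'/\tau=1-\zeta$, and the node is $\zeta=\infty$. By \S\ref{subsec:mhm}, the class of $\psi_{\tau,\gamma}$ on this curve is
\[
\sum_{\alpha+\beta=\gamma}\Psi_{x_o,\alpha}(K)\,\Psi_{x'_o,\beta}(K')\,[L_\alpha(\zeta)\otimes L_\beta(1-\zeta)].
\]
Hence
\[
\Phi_z(K\star_!K')=-\sum_{x_o}\sum_{\alpha,\beta}g(\alpha+\beta)J(\alpha,\beta)\,\Psi_{x_o,\alpha}(K)\,\Psi_{x'_o,\beta}(K').
\]
By \eqref{eq:jacobi} this is the required sum, because $K_{x_o}=K'_{x'_o}=0$, while $\Phi_x(K)$ and $\Phi_{x'}(K')$ vanish on $U$ and $U'$.

\emph{At infinity.} The map $t=x+x'$ becomes a morphism to $\PP^1$ after two blowings-up of $\PP^1\times\PP^1$ over $(\infty,\infty)$. The second exceptional curve is horizontal. The fibre $t=\infty$ is reduced. It consists of the lines $x'=\infty$ and $x=\infty$, to which we attach the nodes, and of a curve with coordinate $\zeta=x/t$. Lemma~\ref{lem:semistable} gives
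\begin{multline*}
\Psi_{\infty,\gamma}(K\star_!K')=E(\Af,K)\,\Psi_{\infty,\gamma}(K')+\Psi_{\infty,\gamma}(K)\,E(\Af,K')\\
+\sum_{\alpha+\beta=\gamma}\Psi_{\infty,\alpha}(K)\,\Psi_{\infty,\beta}(K')\,E_c\bigl(\Af\setminus\{0,1\},L_{-\alpha}(\zeta)\otimes L_{-\beta}(1-\zeta)\bigr).
\end{multline*}
This also holds if a factor is punctual, hence for all $K,K'$. Moreover, $E_c$ is multiplicative, and $E(\Af,\cdot)=E_c(\Af,\cdot)+(1-\LL)\Psi_{\infty,0}$ by \eqref{eq:link}.

It follows that the family $\bigl(E(\Af,\cdot),(\Psi_{\infty,\gamma})_\gamma\bigr)$ attached to $K\star_!K'$ is an $\sR$-bilinear function of the families attached to $K$ and $K'$. The families attached to the skyscraper at $0$ and to the $L_\alpha$, extended by zero at $0$, form an $\sR$-basis. So it is enough to treat these objects. They are smooth on $\Gm$, and so are their convolutions. For a complex $F$ which is smooth on $\Gm$, we have $E(\Af,F)=E(F_0)$ and $\Psi_{\infty,\alpha}(F)=\Psi_{0,-\alpha}(F)$, so $\Phi_\infty(F)=\Phi_0(F)$. We conclude by the formula at $z=0$.
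\end{proof}

\subsection{Proofs of the theorems}
\begin{proof}[Proof of Theorem~\ref{th:torus}]
The K\"unneth formula and $\sm^*L_{-a}=L_{-a}\boxtimes L_{-a}$ give $\wh{M\star_*N}=\wh M\wh N$. Apply Proposition~\ref{prop:inversion}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:semiab}]
Set $K=M\star_*N$. Since $c$ commutes with external products and proper direct images, $c_a(K)=\sm_*(c_a(M)\boxtimes c_a(N))$. Identify a general fibre $F$ of $\pi$ with $T$ by a translation. The base change argument used for \eqref{eq:slice} gives $\rk c_a(K)=(1-u)^{\dim A}\,\wh{K|_F}(a)$ for all $a$. Apply Proposition~\ref{prop:inversion} to $K|_F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:one}]
The module $M\smid N$ is the image of a module of weights $\leq w+w'$ in a module of weights $\geq w+w'$, so it is pure. By Lemma~\ref{lem:middle} it has no negligible summand, and the kernel of $M\star_!N\to M\smid N$ is negligible. Hence $\Phi_z$, $\Phi_\infty$ and $\Omega_a$ take the same values on these two modules. The formulas for them follow from Proposition~\ref{prop:TS} and Lemma~\ref{lem:deligne}.

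On an elliptic curve the three convolutions agree, and $\eta$ is multiplicative by the K\"unneth formula. For coherent sheaves, the Riemann--Roch theorem gives
\[
\rk\sm_*(\mathcal F\boxtimes\mathcal F')=\rk\mathcal F\cdot\chi(\mathcal F')+\chi(\mathcal F)\cdot\rk\mathcal F'.
\]
As $c(M)$ has rank $(u-1)h(M)$ and Euler characteristic $\eta(M)$, Corollary~\ref{cor:semiab} gives the formula for $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:several}]
The function $\wh M(a,\cdot)$ is the transform of the direct image of $M\otimes L_{-a}$ to $T'$. By \eqref{eq:extensions}, the class of this direct image is obtained from \eqref{eq:omega} by replacing $\LL^{-\ell}$ with $\LL$ in the first sum. This multiplies the part of weight $w+k$ by $\LL^{\max(-k,0)}$, whence the first assertion.

As in the previous proof, $M\smid N$ is pure without negligible summand, weights add, and $[\omega_a(M\smid N)]=\Omega_a(N)\,[\omega_a(M)]$. This is an equality in the graded $\sR$-module $\sK(T')$, so it gives the product formula. The last assertion is Proposition~\ref{prop:inversion}.
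\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:irr}]
The functor $t_*(\,\cdot\otimes L_{-a})$ commutes with $\star_*$. By Proposition~\ref{prop:TS}, $\wh K^\irr=\wh M^\irr\wh N^\irr$ for $K=M\star_*N$. It remains to prove, for any $K$, that
\[
\int_{\wh T}[\wh K^\irr]_{\geq r}\dchi=[(u-1)^nh^\irr(K)]_{\geq r}.
\]
If $K$ is supported on $t=0$, this is Proposition~\ref{prop:inversion}. By additivity we can thus assume that $K=j_*K'$, where $K'\in\sD(T\times\Gm)$ and $j$ is the inclusion of $t\neq0$.

For a constructible function $\varphi=\sum_k\varphi_ku^k$ on $\RR/\ZZ$, set
\[
I_r(\varphi)=\sum_{k\geq r}\int_{[0,k-r]}\varphi_k\dchi.
\]
We claim that $I_r(\wh Q)=[e^\irr(j_*Q)]_{\geq r}$ for every class $Q\in\sK(\Gm)$. Evaluate $I_r(\wh Q)$ by the second line of \eqref{eq:interval}. The term $\wh Q(0)$ gives $[e(\Af,j_*Q)]_{\geq r}$. For $0\leq\alpha<1$, the interval $[r-k,0)$ contains $n_k=\max(0,\lfloor k+\alpha-r\rfloor)$ elements of $\alpha+\ZZ$, and $n_k=0$ if $k<r$. So a monomial $u^p$ of $e(\psi_{\infty,\alpha}Q)$ contributes $n_p-n_{p+1}$. This is $-1$ if $p+\alpha\geq r$, and $0$ otherwise. The claim follows.

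Therefore $[\wh K^\irr(a)]_{\geq r}=I_r(\wh{K'}(a,\cdot))$, which is a constructible function of $a$. By Fubini's theorem and \eqref{eq:slice}, its integral is $I_r(\wh Q)$ with $Q=(1-\LL)^n[K'|_{\{z\}\times\Gm}]$ and $z$ general. For such a $z$, restriction commutes with $j_*$. By the claim, the integral is $[(u-1)^nh^\irr(K)]_{\geq r}$.
\end{proof}

\section{Examples}

\subsection{The Kummer kernel}
Let $G=\Ga$ and $N=L_{\alpha_o}[1]$, with $0<\alpha_o<1$. Then $\Phi_0(N)=\Phi_\infty(N)=u^{1-\alpha_o}v^{\alpha_o}$. So the middle convolution $M\mapsto M'$ replaces each $B(p,\ell)$ with $B(p+1-\alpha_o,\ell)$, the weight being raised by one. At finite distance, this reads
\[
\mu^p_{x,\alpha,\ell}(M')=\begin{cases}\mu^{p-1}_{x,\alpha-\alpha_o,\ell}(M)&\text{if }\alpha\in(\alpha_o,1],\\
\mu^p_{x,\alpha-\alpha_o,\ell}(M)&\text{if }\alpha\in(0,\alpha_o].\end{cases}
\]
If the monodromy at infinity is scalar with exponent $\alpha_o$, we also find $h(M')=\eta(M)$ and $\eta(M')=uh(M)$. Formula \eqref{eq:degree} then yields
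\[
\delta(M')=\delta(M)+h(M)-\sum_{x\in\Af}\Bigl(\mu_{x,0}(M)+u\sum_{0<\alpha<1-\alpha_o}\mu_{x,\alpha}(M)\Bigr).
\]
This is \cite[Th.~3.1.2]{DS}.

\subsection{A resonant Hadamard product of non-rigid variations}
Let $M$ and $N$ on $\Gm$ come from two families of elliptic curves with exactly four singular fibres, all semi-stable, over $\{0,x_1,x_2,\infty\}$ and $\{0,x'_1,x'_2,\infty\}$. Assume that the four products $x_ix'_j$ are distinct. Each factor has weight $2$, and $\eta=0$ by \eqref{eq:degree} at $u=1$. So $\Omega_0=1+\LL^2$, and $\Phi_x=\LL$ at the two singular points in $\Gm$.

For $M\smid N$, which has weight $4$, we get $\Omega_0=1+2\LL^2+\LL^4$, while $\Omega_a$ is pure of weight $4$ for $a\neq0$. There is thus a single unipotent block of size four at $0$ and at $\infty$. Moreover $h=1+u+u^2+u^3$ and $\eta=2u^2$, and $\mu_{z,0}=u^2$ at the four points $z=x_ix'_j$. By \eqref{eq:degree}, the Hodge bundles $\gr_F^p$ have degrees $-1,-1,1,1$ for $p=0,1,2,3$.

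\subsection{Convolution powers of a line}
Let $M$ be the constant Hodge module on the line $x_1+x_2=1$ in $\Gm^2$. The circles $a_1=0$, $a_2=0$ and $a_1+a_2=0$ cut $\wh T$ into one vertex, three edges and two triangles. The function $\wh M$ equals $2u-1$ at the vertex, $u$ on the edges and on one triangle, and $1$ on the other triangle. The $k$-th power of $M$ for $\star_*$ therefore satisfies
\[
h=\frac{(2u-1)^k-2u^k+1}{(u-1)^2}.
\]
Up to the sign $(-1)^k$, this is the Hodge polynomial of the variety $\prod_{i=1}^ks_i=z_1$, $\prod_{i=1}^k(1-s_i)=z_2$, for $z$ general. For $k=2$ we find $2$, which corresponds to two points. For $k=3$ we find $6u$, which corresponds to a curve of genus one with six punctures.

\subsection{Confluent hypergeometric equations}
Let $\alpha_1<\dots<\alpha_d$ and $\beta_1,\dots,\beta_{d'}$ lie in $[0,1)$, with $d\geq d'$ and $\alpha_i\neq\beta_j$. Consider the convolution on $\Gm$ of the modules $L_{\alpha_i}\otimes\exp(x)$ and $L_{\beta_j}\otimes\exp(1/x)$. Its transform is $u^{\vartheta(a)}$, with
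\[
\vartheta(a)=\sum_i\bigl(1-\{\alpha_i-a\}\bigr)+\sum_j\bigl(1-\{a-\beta_j\}\bigr).
\]
The closed set $\{\vartheta\geq r\}$ has as Euler characteristic the number of right endpoints of its arcs. These are the $\alpha_k$ such that $\vartheta(\alpha_k)-1<r\leq\vartheta(\alpha_k)$. Theorem~\ref{th:irr} gives $h^\irr=\sum_ku^{\vartheta(\alpha_k)-1}$. Up to a common shift, the exponents are
\[
(d-d')\alpha_k-k+\#\{j\mid\beta_j<\alpha_k\},
\]
in agreement with the theorem of Sabbah and Yu \cite{SY}.

\end{document}
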